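\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\bo}{\bm{o}}
\newcommand{\one}{\bm{1}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\ind}{\mathbb{I}}

\title{Solid partitions with bounded size of parts and Gelfand--Tsetlin bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two nice formulae are proved for solid partitions confined in a four-dimensional box.
Each solid partition is counted with an explicit positive weight built from Euler characteristics of the differences of its layers.
The first formula expands every power of the generating function of boxed plane partitions, with one variable for each diagonal.
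Under the resulting measure every diagonal of the solid partition follows a Schur measure.
The second formula is a quadruple product.
It contains the formulae of MacMahon, Stanley, Gansner and Kamioka, and it gives a true weighted form of MacMahon's false conjecture on solid partitions.
As an application, the partition function of a lozenge tiling model of the hexagon with independent Gamma weights is shown to be distributed as a product of independent Gamma variables.
\end{abstract}

\section{Introduction}

A \emph{solid partition} is a three-dimensional array $\pi=(\pi_{i,j,k})_{i,j,k\ge1}$ of nonnegative integers which weakly decreases in each index and has a finite sum $|\pi|$, called its \emph{norm}.
We write $\mathcal S(r,c,n,d)$ for the set of solid partitions with parts at most $d$ which vanish outside the box
\[
B=\{1,\dots,r\}\times\{1,\dots,c\}\times\{1,\dots,n\}.
\]
For $d=1$ the support of $\pi$ is the three-dimensional Young diagram of a plane partition.
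Thus $\mathcal S(r,c,n,1)$ is the set $\mathcal P(r,c,n)$ of boxed plane partitions, for which MacMahon \cite{MacMahon} proves
\begin{equation}\label{eq:MacMahon}
\sum_{\lambda\in\mathcal P(r,c,n)}q^{|\lambda|}
=\prod_{i=0}^{r-1}\prod_{j=0}^{c-1}\prod_{k=0}^{n-1}\frac{1-q^{i+j+k+2}}{1-q^{i+j+k+1}}.
\end{equation}
For $n=\infty$ this formula is refined by Stanley \cite{Stanley} and Gansner \cite{Gansner} by means of the \emph{traces} $\tr_\ell(\pi)=\sum_{j-i=\ell}\sum_k\pi_{i,j,k}$.
Kamioka \cite[Theorem 17]{Kamioka} carries the refinement over to finite $n$.
He finds an explicit weight $\omega_n$, tending to $1$ as $n\to\infty$, such that
\begin{equation}\label{eq:Kamioka}
\sum_{\lambda\in\mathcal P(r,c,n)}\omega_n(\lambda)\prod_\ell q_\ell^{\tr_\ell(\lambda)}
=\prod_{i=0}^{r-1}\prod_{j=0}^{c-1}\prod_{k=0}^{n-1}
\frac{1-q_{-i}\cdots q_{j+k+1}}{1-q_{-i}\cdots q_{j+k}}.
\end{equation}

Going up by one dimension is one of the oldest problems of the subject.
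MacMahon conjectured that solid partitions have the norm generating function $\prod_{m\ge1}(1-q^m)^{-m(m+1)/2}$.
This is the limit for large boxes of the obvious analogue of \eqref{eq:MacMahon},
\begin{equation}\label{eq:guess}
\prod_{i=0}^{r-1}\prod_{j=0}^{c-1}\prod_{k=0}^{n-1}\prod_{l=0}^{d-1}
\frac{1-q^{i+j+k+l+2}}{1-q^{i+j+k+l+1}}.
\end{equation}
The conjecture is false \cite{ABMM}, and \eqref{eq:guess} is not even a polynomial when $r=c=n=d=2$.
The formula \eqref{eq:Kamioka}, however, suggests a modified problem:
\emph{Do solid partitions in a box carry an explicit positive weight for which the product formulae of plane partitions survive?}

We show that they do.
The weight $W_v(\pi)$, defined in \eqref{eq:W}, is a product of quantum integers with a parameter $v>0$.
It is symmetric in the three indices of $\pi$, does not depend on $r,c,n$, and equals $1$ when $d=1$.
Call a set $L=\bx+\Z(1,1,1)$, $\bx\in\Z^3$, a \emph{diagonal}, and let $T_L(\pi)$ be the sum of the parts of $\pi$ on $L\cap B$.
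Our first formula (Theorem \ref{thm:I}) has a free variable $z_L$ for every diagonal:
\begin{equation}\label{eq:I}
\sum_{\pi\in\mathcal S(r,c,n,d)}W_1(\pi)\prod_L z_L^{T_L(\pi)}
=\Biggl(\sum_{\lambda\in\mathcal P(r,c,n)}\prod_L z_L^{T_L(\lambda)}\Biggr)^{d}.
\end{equation}
Our second and main formula (Theorem \ref{thm:II}) reads, with $t=v^2$,
\begin{multline}\label{eq:II}
\sum_{\pi\in\mathcal S(r,c,n,d)}v^{\nu(\pi)}W_v(\pi)\,\omega_n(\pi)\prod_\ell q_\ell^{\tr_\ell(\pi)}\\
=\prod_{i=0}^{r-1}\prod_{j=0}^{c-1}\prod_{k=0}^{n-1}\prod_{l=0}^{d-1}
\frac{1-t^l\,q_{-i}\cdots q_{j+k+1}}{1-t^l\,q_{-i}\cdots q_{j+k}},
\end{multline}
where $\nu$ is a quadratic polynomial in the $T_L$ and $\omega_n$ extends Kamioka's weight.
For $d=1$ this is \eqref{eq:Kamioka}.
For $t=q_\ell=q$ the right-hand side is \eqref{eq:guess}.
For $n\to\infty$ we get formulae of Stanley's and Gansner's type for solid partitions.
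The weights are essential, and the unweighted enumeration of solid partitions remains open.

We also prove two probabilistic results.
Under the measure defined by \eqref{eq:I} the parts on any diagonal follow a Schur measure (Theorem \ref{thm:Schur}), so that every single part has an explicit law.
Moreover, \eqref{eq:I} and \eqref{eq:II} together determine the exact law of the partition function of a disordered lozenge tiling model of the hexagon (Theorem \ref{thm:Gamma}).
This is a counterpart, with position-dependent shape parameters, of a theorem of Duits and Van Peski \cite{DVP} on the Aztec diamond.

Several earlier works are close to ours.
Amanov and Yeliussizov \cite{AY} obtain MacMahon's conjectured product, for unbounded parts, by replacing the norm with another statistic.
Nekrasov's ``Magnificent Four'' formula \cite{Nekrasov}, proved by Kool and Rennemo \cite{KR}, evaluates a sum of signed equivariant weights over all solid partitions.
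From a conjectural cohomological version Cao and Kool \cite{CK} extract weighted expansions of powers of MacMahon's function over solid partitions.
The alternating product in Lemma \ref{lem:links} has the same shape as those equivariant weights.
We expect the limits of our formulae for infinite boxes to be degenerations of that theory or of its orbifold versions, but we neither prove nor use this.
To our knowledge no product formula of this kind was known with all four sides bounded.
Finally, sorting $d$ plane partitions gives a solid partition (see, e.g., \cite{AHM}), so \eqref{eq:I} also holds with the number of preimages of $\pi$ as the weight.
The content of \eqref{eq:I} is that a closed product does the same job.

Our proofs use Gelfand--Tsetlin bases where \cite{Kamioka} uses determinants.
Expanding a group element in such a basis goes back to Gelfand and Graev \cite{GG}.
We derive a Yang--Baxter equation from a commuting family of operators, following an idea of Fomin and Kirillov \cite{FK}; see \cite{Berenstein} for related identities between quantum exponentials.
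Quantum integers raised to Euler characteristics are familiar from shadow state sums \cite{KiRe}.
Quantum deformations of powers of dimer partition functions are studied in \cite{DKOPT}, and factorized partition functions of coloured fermionic models in \cite{ABW}.

The plan of the paper is the following.
Section \ref{sec:GT} collects the facts on Gelfand--Tsetlin bases, and Section \ref{sec:comb} translates them into solid partitions.
The first formula is proved in Section \ref{sec:I}.
Section \ref{sec:YB} prepares the Yang--Baxter equation, from which the second formula is derived in Section \ref{sec:II}.
Random weights are treated in Section \ref{sec:Gamma}.
The proof of Lemma \ref{lem:power} is deferred to Appendix \ref{sec:app}.

\section{Gelfand--Tsetlin bases}\label{sec:GT}

Throughout, $r,n,d\ge1$ and $c\ge0$ are integers, $N=r+n$, $v$ is a positive real number and $t=v^2$.
We put $[m]=(v^m-v^{-m})/(v-v^{-1})$, which means $m$ if $v=1$, and $[m]!=[1][2]\cdots[m]$.
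We also write $(a;t)_m=\prod_{l=0}^{m-1}(1-at^l)$.

Let $V_d$ be the irreducible module of highest weight $(d^r,0^n)$ over $U_v(\mathfrak{gl}_N)$, or over $\mathfrak{gl}_N$ if $v=1$.
Let $f_1,\dots,f_{N-1}$ be the lowering generators, and put $f_\gamma=0$ for all other $\gamma\in\Z$.
Two of them commute unless their indices are adjacent, and
\begin{equation}\label{eq:Serre}
f_\gamma^2f_{\gamma\pm1}-(v+v^{-1})f_\gamma f_{\gamma\pm1}f_\gamma+f_{\gamma\pm1}f_\gamma^2=0 .
\end{equation}
A \emph{pattern} is an integer array $\Lambda=(\lambda_{\gamma,i})_{1\le i\le\gamma\le N}$ whose row $\gamma=N$ is $(d^r,0^n)$ and which satisfies
$\lambda_{\gamma+1,i}\ge\lambda_{\gamma,i}\ge\lambda_{\gamma+1,i+1}$.
Put $l_{\gamma,i}=\lambda_{\gamma,i}-i$.

\begin{fact}[{\cite[Proposition 5.1]{MTZ} for $v\ne1$, \cite[Section 2]{Molev} for $v=1$}]\label{fact:GT}
The module $V_d$ has a basis of weight vectors $\xi_\Lambda$, indexed by the patterns, such that
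\[
f_\gamma\xi_\Lambda=\sum_{i=1}^{\gamma}
\frac{\prod_{h=1}^{\gamma-1}[l_{\gamma-1,h}-l_{\gamma,i}]}{\prod_{1\le h\le\gamma,\,h\ne i}[l_{\gamma,h}-l_{\gamma,i}]}\,
\xi_{\Lambda-\delta_{\gamma,i}} .
\]
Here $\Lambda-\delta_{\gamma,i}$ is $\Lambda$ with $\lambda_{\gamma,i}$ lowered by one, and the term is omitted if this is not a pattern.
If $v=1$, the $\xi_\Lambda$ with row $\gamma$ equal to $\eta$ span the $GL_\gamma$-isotypic component of highest weight $\eta$.
\end{fact}

In every pattern $\lambda_{\gamma,i}=d$ for $i\le\gamma-n$ and $\lambda_{\gamma,i}=0$ for $i>r$.
Let $I_\gamma$ be the set of the remaining indices $i$ in row $\gamma$, with $I_\gamma=\emptyset$ unless $0<\gamma<N$.
We arrange the remaining entries as
\[
\sigma(i,k)=\lambda_{n+i-k,\,i},\qquad 1\le i\le r,\quad 1\le k\le n,
\]
and call $n+i-k$ the \emph{colour} of the square $(i,k)$.
Patterns then become $r\times n$ arrays with entries in $\{0,\dots,d\}$ which weakly decrease in $i$ and in $k$.
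We call these arrays \emph{states}.

Consider the coefficient of an allowed lowering in Fact \ref{fact:GT}.
Its sign, and the nonzero factor coming from the forced entries, depend only on the square which is lowered and on its current value.
Multiply $\xi_\Lambda$ by the product of these signs and factors over all the lowerings which lead from the constant state $d$ to $\sigma$.
We obtain a basis $|\sigma\rangle$, with dual basis $\langle\sigma|$, in which the lowering of $\lambda_{\gamma,i}$ has the coefficient
\begin{equation}\label{eq:coef}
\prod_{h\in I_{\gamma-1}}\bigl[\,|l_{\gamma-1,h}-l_{\gamma,i}|\,\bigr]\Big/
\prod_{h\in I_\gamma\setminus\{i\}}\bigl[\,|l_{\gamma,h}-l_{\gamma,i}|\,\bigr].
\end{equation}
The constant states give the highest and lowest vectors $|d\rangle$ and $|0\rangle$.
The first square to be lowered must be $(r,n)$ and the last must be $(1,1)$, so
\begin{equation}\label{eq:ends}
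f_\gamma|d\rangle=0\quad(\gamma\ne r),\qquad \langle0|f_\gamma=0\quad(\gamma\ne n).
\end{equation}

The divided powers $f_\gamma^{(m)}=f_\gamma^m/[m]!$ also have factorized matrix elements.

\begin{lem}[cf.~\cite{GG}]\label{lem:power}
Suppose that the state $\sigma'$ arises from the state $\sigma$ by lowering entries of colour $\gamma$ by the total amount $m\ge0$.
For $i\in I_\gamma$ let $l_i$ and $l'_i$ be the values of $l_{\gamma,i}$ in $\sigma$ and $\sigma'$, and for $h\in I_{\gamma-1}$ let $\mu_h=l_{\gamma-1,h}$.
Then
\begin{multline}\label{eq:power}
\langle\sigma'|f_\gamma^{(m)}|\sigma\rangle
=\frac{\prod_{i<h}[l'_i-l'_h]\,[l'_i-l_h-1]!}{\prod_{i\le h}[l_i-l'_h]!}\\
\times\prod_{i\le h}\frac{[l_i-\mu_h]!}{[l'_i-\mu_h]!}
\prod_{h<i}\frac{[\mu_h-l'_i-1]!}{[\mu_h-l_i-1]!},
\end{multline}
where indices of $l,l'$ run over $I_\gamma$ and indices of $\mu$ over $I_{\gamma-1}$.
\end{lem}

The lemma is proved in Appendix \ref{sec:app}.

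\section{Solid partition combinatorics}\label{sec:comb}

Let $\be_1,\be_2,\be_3$ be the unit vectors of $\Z^3$.
Put $\be_A=\sum_{a\in A}\be_a$ for $A\subset\{1,2,3\}$, and $\one=(1,1,1)$.
For a finite set $D\subset\Z^3$ and $p\ge1$ define
\[
\chi_p(D)=\sum_{A\subset\{1,2,3\}}(-1)^{|A|}\,\#\{\bx\in D:\ \bx+(p-1)\one+\be_A\in D\}.
\]
Suppose that $D$ is a difference of two plane partitions, viewed as a union of unit cubes.
The positions of a cube of side $p$ sliding inside $D$ form a cubical complex, whose cells are the pairs $(\bx,A)$ counted above.
Thus $\chi_p(D)$ is the Euler characteristic of this complex.

The \emph{layers} of $\pi\in\mathcal S(r,c,n,d)$ are the plane partitions $\pi^a=\{\bx:\pi_{\bx}\ge a\}$, where $\pi^1\supset\dots\supset\pi^d$.
Our weight is
\begin{equation}\label{eq:W}
W_v(\pi)=\prod_{1\le a<b\le d}\ \prod_{p\ge1}
\left(\frac{[p+b-a]}{[p+b-a-1]}\right)^{\chi_p(\pi^a\setminus\pi^b)} .
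\end{equation}
For example, a solid partition with a single nonzero part $m$ has the weight $[d]!/([m]!\,[d-m]!)$.
For $r=c=n=d=2$, the solid partition with eight parts equal to $1$ has $\chi_1=\chi_2=1$ and the weight $[3]$.
If we change $\pi_{1,1,1}$ to $2$ and $\pi_{2,2,2}$ to $0$, then $\pi^1\setminus\pi^2$ is a ring of six cubes and the weight is $1$.

A \emph{link} is a triple $(\bx,p,A)$ with $\bx\in\Z^3$, $p\ge0$ and $A\subset\{1,2,3\}$.
Its \emph{ends} are $\bx$ and $\by=\bx+p\one+\be_A$, and its \emph{factor} is
$([\pi_{\bx}-\pi_{\by}+p]!)^{(-1)^{|A|}}$.

\begin{lem}\label{lem:links}
Let $B'\subset\Z^3$ be a finite box with least point $\bo$ and greatest point $\bo'$, and let $\pi:B'\to\{0,\dots,d\}$ be weakly decreasing.
Up to a positive constant independent of $\pi$, the product of the factors of all links with both ends in $B'$ equals
\[
W_v(\pi)\prod_{p\ge0,\ \bo+p\one\in B'}[d-\pi_{\bo+p\one}+p]!\;[\pi_{\bo'-p\one}+p]! .
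\]
\end{lem}

\begin{proof}
Only those $p$ with $\bo+p\one\in B'$ occur in links, and $\chi_{p+1}$ vanishes on subsets of $B'$ for the other $p$.
Write $\ind$ for indicators, and put $\rho_p(0)=[p+1]$ and $\rho_p(e)=[p+1+e]/[p+e]$ for $e\ge1$.
For $d\ge g\ge h\ge0$, telescoping in $a$ gives
\[
[g-h+p]!=[p]!\prod_{1\le a\le b\le d}\rho_p(b-a)^{\ind(b\le g)\,\ind(a>h)} .
\]
Divide the product over links by the factorials displayed in the lemma, and apply this identity to every factorial.
The triple $(p,a,b)$ contributes $\rho_p(b-a)$ with the exponent
\[
\varepsilon=\sum_{\bx,A}(-1)^{|A|}\,\ind(\bx\in\pi^b)\,\ind(\by\notin\pi^a)
-\ind(\bo+p\one\notin\pi^a)-\ind(\bo'-p\one\in\pi^b),
\]
where the sum is over the links $(\bx,p,A)$ in $B'$.
Since $\bx\le\by$, both ends lie in $\pi^a\setminus\pi^b$ exactly when $\bx\notin\pi^b$ and $\by\in\pi^a$.
Hence
\[
\chi_{p+1}(\pi^a\setminus\pi^b)=\sum_{\bx,A}(-1)^{|A|}
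\bigl(1-\ind(\bx\in\pi^b)\bigr)\bigl(1-\ind(\by\notin\pi^a)\bigr).
\]
For fixed $\bx$ the sum of $(-1)^{|A|}$ is $\ind(\bx=\bo'-p\one)$, and for fixed $\by$ it is $\ind(\by=\bo+p\one)$.
Expanding the product we find $\varepsilon=\chi_{p+1}(\pi^a\setminus\pi^b)-1$.
The triples with $a=b$ therefore give a constant, and those with $a<b$ give a constant times \eqref{eq:W}.
\end{proof}

We label the diagonals by
\[
L(s,u)=\{(i,j,k):\ j-i=s,\ j+n-k=u\},\qquad (s,u)\in\Z^2,
\]
and write $T(s,u)=T_{L(s,u)}(\pi)$.
The pair $(s,u)$ has the \emph{colour} $u-s$.
It is called a \emph{site} if
\[
-r\le s\le c-1,\qquad 0\le u\le c+n-1 .
\]
Pairs are ordered lexicographically, and in a product of operators over sites the earlier sites act first.
If $s<s'$ and $u>u'$, the colours of $(s,u)$ and $(s',u')$ differ by at least $2$, and the operators which we attach to them commute.
Any order compatible with the componentwise order may therefore be used instead.

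Extend $\pi\in\mathcal S(r,c,n,d)$ to the strip $\Sigma=\{1,\dots,r\}\times\Z\times\{1,\dots,n\}$ by the value $d$ for $j\le0$ and the value $0$ for $j>c$.
Put
\[
m_\pi(s,u)=\sum_{\bx\in L(s,u)\cap\Sigma}(\pi_{\bx}-\pi_{\bx+\be_2}).
\]
This number lies in $\{0,\dots,d\}$, because $\bx\le\bx+\be_2\le\bx+\one$.
It vanishes unless $(s,u)$ is a site with $0<u-s<N$, and its sum over all sites is $rnd$.
For $\pi=0$ we get $m_0(s,u)=d$ if $-r\le s<0$ and $0\le u<n$, and $m_0(s,u)=0$ otherwise.
In general
\begin{equation}\label{eq:mT}
m_\pi(s,u)=m_0(s,u)+T(s,u)-T(s+1,u+1).
\end{equation}

A \emph{history} is a sequence of states leading from the constant state $d$ to the constant state $0$, with one step for each site in order.
At the site $(s,u)$ entries of colour $u-s$ are lowered by a total amount $m(s,u)\ge0$.
The \emph{weight} of a history is the product of the corresponding matrix elements of the operators $f_{u-s}^{(m(s,u))}$.

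\begin{thm}\label{thm:history}
Histories are in bijection with $\mathcal S(r,c,n,d)$.
In the history of $\pi$, the entry of the square $(i,k)$ just before the pair $(j-i,j+n-k)$ is $\pi_{i,j,k}$, and $m=m_\pi$.
The weight of this history is $K\,W_v(\pi)$, where $K>0$ depends only on $r,n,d,v$.
\end{thm}

\begin{proof}
Regard the pairs which are not sites as steps at which nothing is lowered.
The pairs having the colour of $(i,k)$ are $(s,u)=(j-i,j+n-k)$, $j\in\Z$, and they occur in the order of $j$.
Define $\pi_{i,j,k}$ on $\Sigma$ as in the statement.
The step $(s,u)$ changes the entry of $(i,k)$ to $\pi_{i,j+1,k}$.
At that moment $(s-1,u)$ and $(s,u-1)$ have passed, while $(s,u+1)$ and $(s+1,u)$ have not.
The squares $(i+1,k)$ and $(i,k+1)$ therefore carry $\pi_{i+1,j+1,k}$ and $\pi_{i,j+1,k+1}$.
Hence all the arrays in the sequence are states if and only if $\pi$ is weakly decreasing on $\Sigma$.

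The pairs of $(r,n)$ with $j<0$ are not sites, so $\pi_{r,0,n}=d$ and thus $\pi=d$ for $j\le0$.
The pairs of $(1,1)$ with $j>c$ are not sites, so $\pi=0$ for $j>c$.
Conversely, under these boundary conditions entries are lowered only for $0\le j\le c$, hence only at sites.
This gives the bijection.

We compute the weight.
Fix $(s,u)$ and let $\bx_i$ be the point of $L(s,u)$ with first coordinate $i$.
Put $\bx'_i=\bx_i+\be_2$ and $\bx''_i=\bx_i+\be_2+\be_3$.
By the first paragraph, Lemma \ref{lem:power} applies with
\[
l_i=\pi_{\bx_i}-i,\qquad l'_i=\pi_{\bx'_i}-i,\qquad \mu_h=\pi_{\bx''_h}-h,
\]
and the indices are exactly those for which these points lie in $\Sigma$.
Each factor in \eqref{eq:power} is then the factor of a link, or a product of two such factors:
\[
\begin{array}{lll}
\text{factor}&\text{range}&\text{links}\\ \hline
{[l'_i-l'_h]}&i<h&(\bx'_i,h-i,\emptyset),\ (\bx'_i,h-i-1,\{1,2,3\})\\
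{[l'_i-l_h-1]!}&i<h&(\bx'_i,h-i-1,\{1,3\})\\
1/[l_i-l'_h]!&i\le h&(\bx_i,h-i,\{2\})\\
{[l_i-\mu_h]!}&i\le h&(\bx_i,h-i,\{2,3\})\\
1/[l'_i-\mu_h]!&i\le h&(\bx'_i,h-i,\{3\})\\
{[\mu_h-l'_i-1]!}&h<i&(\bx''_h,i-h-1,\{1,2\})\\
1/[\mu_h-l_i-1]!&h<i&(\bx''_h,i-h-1,\{1\})
\end{array}
\]
As $(s,u)$ runs over $\Z^2$, every link with both ends in $\Sigma$ appears exactly once, apart from the links $(\bx,0,\emptyset)$, whose factor is $1$.

Only finitely many of these links have an end in $B$, and the factors of the others do not depend on $\pi$.
A step at which nothing is lowered has the matrix element $1$.
We may thus multiply over a finite set of pairs which contains all sites and accounts for all links with an end in $B$.
The weight is consequently a constant times the product of the factors of those links.

Now apply Lemma \ref{lem:links} to $B'=\{(i,j,k)\in\Sigma:|j|\le M\}$.
For large $M$ this box contains all those links, and the diagonals through $\bo$ and $\bo'$ miss $B$.
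The extension from $B$ to $B'$ does not change the sets $\pi^a\setminus\pi^b$.
Hence the weight is $K\,W_v(\pi)$ with $K$ independent of $\pi$.
Taking $\pi=0$ shows that $K$ is the weight of the history in which each square drops from $d$ to $0$ at its step $j=0$.
This weight does not depend on $c$.
\end{proof}

\section{Nice formula for solid partitions with bounded size of parts, I}\label{sec:I}

In this section $v=1$.
Attach a variable $w(s,u)$ to each site and write $w^{m}=\prod w(s,u)^{m(s,u)}$.

\begin{thm}\label{thm:I}
We have
\begin{equation}\label{eq:Iw}
\sum_{\pi\in\mathcal S(r,c,n,d)}W_1(\pi)\,w^{m_\pi}
=\Biggl(\sum_{\lambda\in\mathcal P(r,c,n)}w^{m_\lambda}\Biggr)^{d},
\end{equation}
where $m_\lambda$ is computed with $d=1$.
Equivalently, \eqref{eq:I} holds.
\end{thm}

\begin{proof}
Let $g=\prod_{(s,u)}\exp\bigl(w(s,u)f_{u-s}\bigr)\in GL_N$, the product being over the sites.
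By Theorem \ref{thm:history}, $\langle0|g|d\rangle$ is $K$ times the left-hand side of \eqref{eq:Iw}.
Embed $V_d$ in $V_1^{\otimes d}$ by $|d\rangle\mapsto|1\rangle^{\otimes d}$.
The functional $\langle0|^{\otimes d}$ vanishes on all weight spaces but the lowest, so its restriction to $V_d$ is a multiple of $\langle0|$.
Since $g$ acts factorwise on $V_1^{\otimes d}$, the right-hand side of \eqref{eq:Iw} is a constant multiple of the left-hand side.
By \eqref{eq:mT} the monomial $w^{m_0}$ has the coefficient $1$ on both sides, which proves \eqref{eq:Iw}.

Again by \eqref{eq:mT}, $w^{m_\pi}=w^{m_0}\prod_Lz_L^{T_L(\pi)}$ with
$z_{L(s,u)}=w(s,u)/w(s-1,u-1)$.
If $L(s,u)$ meets $B$, then both $(s,u)$ and $(s-1,u-1)$ are sites.
These ratios are independent variables, and \eqref{eq:I} follows.
\end{proof}

The two solid partitions with $r=c=n=d=2$ given after \eqref{eq:W} have the same diagonal sums.
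Their weights $3$ and $1$ together account for the four ordered pairs of plane partitions having these sums.

For positive $z_L$ the summands of \eqref{eq:I} define a probability measure $\mathbb P_d$ on $\mathcal S(r,c,n,d)$.
The parts of $\pi$ on a diagonal $L$ form an ordinary partition $\pi|_L$.
Its law is a Schur measure in the sense of \cite{Okounkov}.
Below, $s_\mu$ is a Schur function and $\mu'$ is the conjugate of $\mu$.

\begin{thm}\label{thm:Schur}
Let $L$ be a diagonal which meets $B$.
Put $p_h=\mathbb P_1(T_L=h)$, and factorize $\varphi(y)=\sum_hp_hy^h=\prod_j(1+x_jy)/(1+x_j)$.
Then for every $d$ and every partition $\mu$ with parts at most $d$,
\[
\mathbb P_d(\pi|_L=\mu)=\frac{s_\mu(x)\,s_{\mu'}(1^d)}{\prod_j(1+x_j)^d}
=s_{\mu'}(1^d)\det_{1\le a,b\le d}\bigl(p_{\mu'_a-a+b}\bigr).
\]
\end{thm}

\begin{proof}
Let $L=L(s,u)$ and $\gamma=u-s$.
Choose positive $w$ with the given ratios $z$, and write $g=g''g'$, where $g'$ is the product over the sites before $(s,u)$.
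After these sites, row $\gamma$ of the pattern in the history of $\pi$ is $(d^\kappa,\pi|_L,0,\dots,0)$, with $\kappa$ independent of $\pi$ and $d$.

Identify $V_1$ with $\bigwedge^r\C^N$, and $V_1^{\otimes d}$ with the subspace of $\bigwedge(\C^N\otimes\C^d)$ of $GL_d$-weight $(r,\dots,r)$.
Put $\psi=(g'|1\rangle)^{\otimes d}$, and let $\psi^*=(\langle0|g'')^{\otimes d}$, extended by zero to the other weight spaces.
The vector $g'|1\rangle$ spans $\bigwedge^rU$ for some $r$-dimensional subspace $U$.
So $\psi$ spans $\bigwedge^{rd}(U\otimes\C^d)$ and is invariant under $SL_d$.
The same holds for $\psi^*$.
Let $\Pi_\eta$ be the projection onto the $GL_\gamma$-isotypic component $\eta$.
By Fact \ref{fact:GT} and Theorem \ref{thm:history}, row $\gamma$ equals $\eta$ with probability $\psi^*(\Pi_\eta\psi)/\psi^*(\psi)$.

For $y\in GL_d$ let $\tau(y)$ be the action of $y$ on the first factor only of
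\[
\textstyle\bigwedge(\C^N\otimes\C^d)=\bigwedge(\C^\gamma\otimes\C^d)\otimes\bigwedge(\C^{N-\gamma}\otimes\C^d).
\]
By skew Howe duality \cite{Howe}, this factor is the direct sum of the tensor products of the irreducible $GL_\gamma$- and $GL_d$-modules with highest weights $\eta$ and $\eta'$.
Hence $y\mapsto\psi^*(\tau(y)\Pi_\eta\psi)$ is a linear combination of matrix coefficients of the module $\eta'$.
It is a class function, because $SL_d$ fixes $\psi$ and $\psi^*$ and commutes with $\Pi_\eta$.
It is therefore a multiple of the character $s_{\eta'}(y)$, and its value at $y=1$ fixes the multiple.

For $y=\mathrm{diag}(y_1,\dots,y_d)$, the operator $\tau(y)$ acts on the $a$-th copy of $V_1$ as $y_a$ raised to the sum of row $\gamma$.
Thus $\psi^*(\tau(y)\psi)/\psi^*(\psi)=\prod_ay_a^\kappa\varphi(y_a)$.
Summing over $\eta=(d^\kappa,\mu)$ and cancelling $(y_1\cdots y_d)^\kappa$ we get
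\[
\sum_\mu\mathbb P_d(\pi|_L=\mu)\,\frac{s_{\mu'}(y)}{s_{\mu'}(1^d)}=\prod_{a=1}^d\varphi(y_a).
\]
The first expression now follows from the dual Cauchy identity $\prod_{j,a}(1+x_jy_a)=\sum_\mu s_\mu(x)s_{\mu'}(y)$, and the second from the dual Jacobi--Trudi formula.
\end{proof}

\section{Yang--Baxter equation}\label{sec:YB}

In this section $v\ne1$.
Let $N_\gamma$ be the diagonal operator which multiplies $|\sigma\rangle$ by the sum of $d-\sigma(i,k)$ over the squares of colour $\gamma$.
Then $N_\gamma f_\gamma=f_\gamma(N_\gamma+1)$, and $N_\gamma$ commutes with the other $f_{\gamma'}$.
The operators
\[
E_\gamma=f_\gamma\,v^{-N_{\gamma-1}}
\]
are nilpotent, and two of them commute unless their indices are adjacent.
Put
\[
G_\gamma(\alpha)=\sum_{m\ge0}\frac{\alpha^mE_\gamma^m}{(t;t)_m},\qquad
\langle\alpha,\beta\rangle_m=\prod_{l=0}^{m-1}(\alpha-t^l\beta).
\]
By the $q$-binomial theorem,
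\begin{equation}\label{eq:R}
R_\gamma(\alpha,\beta):=G_\gamma(\alpha)G_\gamma(\beta)^{-1}
=\sum_{m\ge0}\frac{\langle\alpha,\beta\rangle_m}{(t;t)_m}E_\gamma^m .
\end{equation}

\begin{lem}\label{lem:YB}
For every $\gamma\in\Z$,
\[
R_\gamma(\alpha',\alpha)\,R_{\gamma-1}(\alpha',\beta)\,R_\gamma(\alpha,\beta)
=R_{\gamma-1}(\alpha,\beta)\,R_\gamma(\alpha',\beta)\,R_{\gamma-1}(\alpha',\alpha).
\]
\end{lem}

\begin{proof}
Let $X=E_{\gamma-1}$ and $Y=E_\gamma$.
Moving the diagonal operators to the right and using \eqref{eq:Serre} we find
\[
X^2Y-(1+t)XYX+tYX^2=0,\qquad XY^2-(1+t)YXY+tY^2X=0 .
\]
These relations say that $C=XY-tYX$ commutes with $X$ and $Y$.
Hence $XY^m=t^mY^mX+\frac{1-t^m}{1-t}CY^{m-1}$, that is,
\[
XG_\gamma(\alpha)=G_\gamma(t\alpha)X+\frac{\alpha C}{1-t}\,G_\gamma(\alpha).
\]
We also have $G_\gamma(t\alpha)=(1-\alpha Y)G_\gamma(\alpha)$ and $G_{\gamma-1}(t\alpha)=(1-\alpha X)G_{\gamma-1}(\alpha)$.
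It follows that $F(\alpha)=G_\gamma(\alpha)G_{\gamma-1}(\alpha)$ satisfies
\[
F(t\alpha)=\Bigl(1-\alpha(X+Y)+\frac{\alpha^2C}{1-t}\Bigr)F(\alpha),\qquad F(0)=1 .
\]
The coefficients of $F$ are therefore polynomials in the commuting operators $X+Y$ and $C$, so all the $F(\alpha)$ commute.
The two sides of the asserted equation are
\[
G_\gamma(\alpha)^{-1}F(\alpha')F(\beta)^{-1}G_\gamma(\alpha)
\quad\text{and}\quad
G_{\gamma-1}(\alpha)F(\beta)^{-1}F(\alpha')G_{\gamma-1}(\alpha)^{-1}.
\]
Conjugation by $G_\gamma(\alpha)$ turns both into $F(\alpha')F(\beta)^{-1}$.
\end{proof}

For $\bm\alpha=(\alpha_{-r},\dots,\alpha_{c-1})$ and $\bm\beta=(\beta_0,\dots,\beta_{c+n-1})$ define
\[
Z_c(\bm\alpha;\bm\beta)=\Bigl\langle0\Big|\prod_{(s,u)}R_{u-s}(\alpha_s,\beta_u)\Big|d\Bigr\rangle,
\]
the product being over the sites.

\begin{prop}\label{prop:cancel}
The polynomial $Z_c$ is symmetric in $\bm\alpha$.
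For any sequence $\alpha_{-r},\dots,\alpha_{c+n-1}$,
\[
Z_c(\alpha_{-r},\dots,\alpha_{c-1};\alpha_0,\dots,\alpha_{c+n-1})
=Z_0(\alpha_{-r},\dots,\alpha_{-1};\alpha_c,\dots,\alpha_{c+n-1}).
\]
\end{prop}

\begin{proof}
Fix $s$ with $-r\le s\le c-2$, and put $\alpha=\alpha_s$, $\alpha'=\alpha_{s+1}$ and $U=c+n-1$.
The factors with first index $s$ or $s+1$ can be regrouped as $M(\alpha,\alpha')=M_U\cdots M_1M_0$, where
$M_u=R_{u-s-1}(\alpha',\beta_u)R_{u-s}(\alpha,\beta_u)$.
Applying Lemma \ref{lem:YB} for $u=U,\dots,0$ gives
\[
R_{U-s}(\alpha',\alpha)\,M(\alpha,\alpha')=M(\alpha',\alpha)\,R_{-s-1}(\alpha',\alpha).
\]
The sites with first index less than $s$ have colours at least $-s+1$, so their operators commute with $R_{-s-1}$.
This operator fixes $|d\rangle$ by \eqref{eq:ends}, because $-s-1<r$.
The sites with first index greater than $s+1$ have colours at most $U-s-2$, so their operators commute with $R_{U-s}$.
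This operator fixes $\langle0|$, because $U-s>n$.
Hence $Z_c$ is symmetric in $\alpha_s$ and $\alpha_{s+1}$.

Next let $c\ge1$ and $\alpha_{-r}=\beta_0$.
We may let the sites with $s=-r$ or $u=0$ act first.
Among them only $(-r,0)$ has the colour $r$, and its operator is $R_r(\beta_0,\beta_0)=1$.
So all their operators fix $|d\rangle$.
After a translation by $(-1,-1)$, which preserves colours, the other sites are those of $Z_{c-1}$.
By symmetry, whenever $\beta_0$ equals some entry of $\bm\alpha$ we may thus delete both and decrease $c$ by one.
Deleting $\alpha_0,\dots,\alpha_{c-1}$ in turn proves the identity.
\end{proof}

\section{Nice formula for solid partitions with bounded size of parts, II}\label{sec:II}

For $\pi\in\mathcal S(r,c,n,d)$, with $T_L=T_L(\pi)$, we define
\begin{align}
\nu(\pi)&=d\sum_i\pi_{i,i,i}+2d\sum_{i<k}\pi_{i,i,k}
-\sum_LT_L\bigl(T_L-T_{L+\be_1}-T_{L+\be_2}+T_{L+\be_3}\bigr),\label{eq:nu}\\
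\omega_n(\pi)&=\prod_{s<u}\frac{(q_{s+1}\cdots q_u;t)_{m_\pi(s,u)}}{(q_{s+1}\cdots q_u;t)_{m_0(s,u)}} .\label{eq:omega}
\end{align}

\begin{thm}\label{thm:II}
Let $v>0$ and $t=v^2$.
For any sequence $\alpha_{-r},\dots,\alpha_{c+n-1}$,
\begin{equation}\label{eq:IIalpha}
\sum_{\pi\in\mathcal S(r,c,n,d)}v^{\nu(\pi)}W_v(\pi)\prod_{(s,u)}\langle\alpha_s,\alpha_u\rangle_{m_\pi(s,u)}
=\prod_{i=1}^{r}\prod_{k=0}^{n-1}\langle\alpha_{-i},\alpha_{c+k}\rangle_d .
\end{equation}
Equivalently, the quadruple product formula \eqref{eq:II} holds.
\end{thm}

\begin{proof}
By continuity we may assume $v\ne1$.
We have
\[
\frac{E_\gamma^m}{(t;t)_m}=(1-t)^{-m}\,v^{-m(m-1)/2}\,f_\gamma^{(m)}\,v^{-mN_{\gamma-1}} .
\]
In the history of $\pi$, the operator $N_{u-s-1}$ has at the site $(s,u)$ the value
$H_\pi(s,u)=\sum_{p\ge0}m_\pi(s-p,u-1-p)$.
Put
\[
Q(\pi)=\sum_{s,u}m_\pi(s,u)\bigl(\tfrac12m_\pi(s,u)+H_\pi(s,u)\bigr).
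\]
Since $\sum m_\pi(s,u)=rnd$, the expansion \eqref{eq:R} and Theorem \ref{thm:history} give
\begin{equation}\label{eq:Zexp}
Z_c(\bm\alpha;\bm\beta)=K'\sum_\pi v^{Q(0)-Q(\pi)}\,W_v(\pi)\prod_{(s,u)}\langle\alpha_s,\beta_u\rangle_{m_\pi(s,u)},
\end{equation}
where $K'=K(1-t)^{-rnd}v^{rnd/2-Q(0)}$ is nonzero and independent of $c$.

We check that $Q(0)-Q(\pi)=\nu(\pi)$.
By \eqref{eq:mT}, $H_\pi(s,u)=H_0(s,u)-T(s+1,u)$.
The part of $Q(\pi)$ which is quadratic in $T$ is therefore
\[
\sum_{s,u}T(s,u)\bigl(T(s,u)-T(s-1,u)-T(s+1,u+1)+T(s,u-1)\bigr),
\]
and this is the last sum in \eqref{eq:nu}.
In the linear part, $T(s,u)$ has the coefficient
\[
m_0(s,u)-m_0(s-1,u)+m_0(s,u-1)-m_0(s-1,u-1).
\]
A diagonal which meets $B$ has $s>-r$ and $u\ge1$.
For such a diagonal the coefficient is $-d$ if $(s,u)=(0,n)$, it is $-2d$ if $s=0$ and $u<n$, and it is $0$ otherwise.
The first case consists of the points $(i,i,i)$ and the second of the points $(i,i,k)$ with $i<k$.
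This agrees with \eqref{eq:nu}.

For $c=0$ the sum in \eqref{eq:Zexp} has the single term $\pi=0$.
Proposition \ref{prop:cancel} thus gives \eqref{eq:IIalpha}.

Finally put $\alpha_s/\alpha_{s-1}=q_s$, so that
$\langle\alpha_s,\alpha_u\rangle_m=\alpha_s^m\,(q_{s+1}\cdots q_u;t)_m$ for $s<u$.
Divide \eqref{eq:IIalpha} by its term $\pi=0$.
By \eqref{eq:mT} we have $\prod\alpha_s^{m_\pi(s,u)-m_0(s,u)}=\prod_\ell q_\ell^{\tr_\ell(\pi)}$, so the left-hand side becomes that of \eqref{eq:II}.
The right-hand side becomes
\[
\prod_{i=0}^{r-1}\prod_{k=0}^{n-1}\frac{(q_{-i}\cdots q_{c+k};t)_d}{(q_{-i}\cdots q_{k};t)_d},
\]
which is the product in \eqref{eq:II} telescoped in $j$.
\end{proof}

When $d=1$ we have $W_v=1$ and also $\nu=0$.
Indeed, each $m_\pi(s,u)$ is then $0$ or $1$.
Moreover, squares of adjacent colours are comparable, so they are lowered in the same order in every history.
Hence $Q$ is constant.
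The weight \eqref{eq:omega} is then the one in \cite[Theorem 17]{Kamioka}, with $q_0=a$ and $q_{-i}=p_i$ in the notation used there.
So \eqref{eq:II} reduces to \eqref{eq:Kamioka}.

Setting $t=q_\ell=q$ in \eqref{eq:II} gives the weighted form of MacMahon's conjecture in every box.

\begin{cor}
Let $0<q<1$, and let $\Omega(\pi)$ be the value of $v^{\nu(\pi)}W_v(\pi)\omega_n(\pi)$ at $t=q_\ell=q$.
Then $\Omega(\pi)>0$ for every $\pi\in\mathcal S(r,c,n,d)$, and $\sum_\pi\Omega(\pi)q^{|\pi|}$ equals the product \eqref{eq:guess}.
\end{cor}

As $n\to\infty$ the factor $\omega_n$ disappears, and we obtain an extension of Gansner's formula.

\begin{cor}\label{cor:Gansner}
As formal power series in the $q_\ell$,
\begin{equation}\label{eq:Gansner}
\sum_{\pi\in\mathcal S(r,c,\infty,d)}v^{\nu(\pi)}W_v(\pi)\prod_\ell q_\ell^{\tr_\ell(\pi)}
=\prod_{i=0}^{r-1}\prod_{j=0}^{c-1}\prod_{l=0}^{d-1}\bigl(1-t^l\,q_{-i}\cdots q_j\bigr)^{-1}.
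\end{equation}
\end{cor}

\begin{proof}
Neither $\nu$ nor $W_v$ depends on $n$.
For fixed $\pi$, \eqref{eq:mT} shows that $m_\pi$ and $m_0$ differ only at colours greater than $n-|\pi|$.
Hence $\omega_n(\pi)$ is a power series which tends to $1$.
There are finitely many $\pi$ of each norm, so we may let $n\to\infty$ in \eqref{eq:II}, after telescoping its right-hand side in $k$.
\end{proof}

For example, let $d=2$ and $r,c\ge2$.
The coefficient of $q_{-1}q_0^2q_1$ on the right of \eqref{eq:Gansner} is $2(1+t)^2$.
On the left, three solid partitions contribute the weights $(1+t)^2$, $t(1+t)$ and $1+t$.

Taking $q_0=aq$ and $q_\ell=q$ otherwise, and letting $r,c\to\infty$, we get a formula of Stanley's type for all solid partitions with parts at most $d$:
\[
\sum_{\pi_{1,1,1}\le d}v^{\nu(\pi)}W_v(\pi)\,a^{\tr_0(\pi)}q^{|\pi|}
=\prod_{m\ge1}\prod_{l=0}^{d-1}(1-a\,t^lq^m)^{-m}.
\]
For $a=1$ the same product occurs in Vuleti\'c's formula \cite{Vuletic} with Macdonald parameters $(t,t^d)$, where it is expanded over plane partitions.

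\section{Plane partitions with random weights}\label{sec:Gamma}

A plane partition $\lambda\in\mathcal P(r,c,n)$, viewed along $(1,1,1)$, is a lozenge tiling of a hexagon.
The sites with $0<u-s<N$ are the possible positions of the lozenges perpendicular to $\be_2$, and $m_\lambda(s,u)\in\{0,1\}$ records whether such a lozenge is present.
Hence
\[
\mathcal Z=\sum_{\lambda\in\mathcal P(r,c,n)}w^{m_\lambda}
\]
is the partition function of tilings in which these lozenges have the weights $w(s,u)$.
By a Gamma variable of shape $a>0$ we mean one with the density $x^{a-1}e^{-x}/\Gamma(a)$ on $x>0$.

\begin{thm}\label{thm:Gamma}
Let $\theta_{-r}<\dots<\theta_{c+n-1}$ be real numbers.
Let the $w(s,u)$, $0<u-s<N$, be independent Gamma variables of shapes $\theta_u-\theta_s$.
Then $\mathcal Z$ has the law of a product of $rn$ independent Gamma variables of shapes
\[
a_{i,k}=\theta_{c+k}-\theta_{-i},\qquad 1\le i\le r,\quad 0\le k<n .
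\]
\end{thm}

\begin{proof}
Put $\alpha_s=t^{\theta_s}$ in \eqref{eq:IIalpha}, divide by $(1-t)^{rnd}$ and let $t\to1$.
With $(a)_m=a(a+1)\cdots(a+m-1)$ we obtain
\[
\sum_\pi W_1(\pi)\prod_{(s,u)}(\theta_u-\theta_s)_{m_\pi(s,u)}=\prod_{i,k}(a_{i,k})_d .
\]
The $m$-th moment of a Gamma variable of shape $a$ is $(a)_m$.
Taking expectations in \eqref{eq:Iw} therefore gives $\mathbb E\,\mathcal Z^d=\prod_{i,k}(a_{i,k})_d$ for all $d\ge1$.

These moments need not determine the law, so we remove the scale.
Let $S_\gamma$ be the sum of the weights of colour $\gamma$; it is a Gamma variable of some shape $\Theta_\gamma$.
Let $n_\gamma\ge1$ be the number of squares of colour $\gamma$.
The polynomial $\mathcal Z$ is a sum of distinct monomials, each of degree $n_\gamma$ in the weights of colour $\gamma$.
Hence $\mathcal Z=\mathcal Y\prod_\gamma S_\gamma^{n_\gamma}$, where $0<\mathcal Y\le1$ depends only on the ratios $w(s,u)/S_{u-s}$.
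For Gamma variables these ratios are independent of the sums $S_\gamma$.
So $\mathbb E\,\mathcal Y^\zeta$ agrees at the positive integers with
\[
\Psi(\zeta)=\prod_{i,k}\frac{\Gamma(a_{i,k}+\zeta)}{\Gamma(a_{i,k})}
\prod_{\gamma=1}^{N-1}\frac{\Gamma(\Theta_\gamma)}{\Gamma(\Theta_\gamma+n_\gamma\zeta)} .
\]
Both functions are analytic for $\operatorname{Re}\zeta>0$ and continuous up to the boundary.
The first is bounded by $1$.
Since $\sum n_\gamma=rn$, Stirling's formula gives
$\log|\Psi(\zeta)|=-\operatorname{Re}\zeta\sum n_\gamma\log n_\gamma+O(\log|\zeta|)$, so the second grows at most polynomially.

Carlson's theorem \cite[Section 5.81]{Titchmarsh} states that a function which is analytic and $O(e^{k|\zeta|})$ on $\operatorname{Re}\zeta\ge0$ for some $k<\pi$, and vanishes at $0,1,2,\dots$, is zero.
Applied to the difference of our two functions, shifted by $1$, it shows that they coincide.
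Thus $\mathbb E\,\mathcal Z^\zeta=\prod_{i,k}\Gamma(a_{i,k}+\zeta)/\Gamma(a_{i,k})$ for imaginary $\zeta$.
This identifies the characteristic function of $\log\mathcal Z$.
\end{proof}

For $\theta_s=\kappa s$ with $\kappa>0$, the mean of $w(s,u)$ depends only on the colour, so the mean weights define the uniform measure on $\mathcal P(r,c,n)$.
Theorem \ref{thm:Gamma} then gives the exact law of the free energy of a one-parameter disordered version of that measure.
Related invariance properties of Gamma variables in Lie groups are due to Chhaibi \cite{Chhaibi}.

\appendix
\section{Proof of Lemma \ref{lem:power}}\label{sec:app}

Two squares of the same colour are not adjacent.
Hence the $m$ single lowerings which lead from $\sigma$ to $\sigma'$ can be made in any order.
We also have $l'_i>l_h$ for $i<h$, because $\sigma'(i,k)\ge\sigma(i+1,k)\ge\sigma(i+1,k+1)$.

The numerators in \eqref{eq:coef} do not depend on the order.
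Their product is $\prod_{i,h}\prod_{x=l'_i+1}^{l_i}[\,|\mu_h-x|\,]$.
Since $\mu_h\le l'_i$ for $h\ge i$ and $\mu_h>l_i$ for $h<i$, this is the second line of \eqref{eq:power}.

It remains to show that the product of the reciprocal denominators, summed over all orders, equals $[m]!\,J(l')$, where
\[
J(l')=\frac{\prod_{i<h}[l'_i-l'_h]\,[l'_i-l_h-1]!}{\prod_{i\le h}[l_i-l'_h]!} .
\]
We use induction on $m$.
For $m=0$ we have $J(l)=1$.
For $m\ge1$ we sort the orders by the index $i$ which is lowered last; necessarily $l'_i<l_i$.
Let $l'+\delta_i$ be $l'$ with $l'_i$ raised by one.
Then
\begin{align*}
\frac{J(l'+\delta_i)}{J(l')\prod_{h\ne i}[\,|l'_i+1-l'_h|\,]}
&=\frac{\prod_{h\le i}[l_h-l'_i]\prod_{h>i}[l'_i-l_h]}{\prod_{h\ne i}[\,|l'_i-l'_h|\,]}\\
&=\frac{\prod_h[l_h-l'_i]}{\prod_{h\ne i}[l'_h-l'_i]} .
\end{align*}
The last expression vanishes when $l'_i=l_i$.
The induction step is therefore the identity
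\begin{equation}\label{eq:Lagrange}
\sum_i\frac{\prod_h[l_h-l'_i]}{\prod_{h\ne i}[l'_h-l'_i]}=[m].
\end{equation}
For $v\ne1$ consider the form $\prod_h\frac{z-t^{l_h}}{z-t^{l'_h}}\,\frac{dz}{z}$.
Its residues at $0$ and $\infty$ are $t^m$ and $-1$.
Its residue at $t^{l'_i}$ is $v^m(v^{-1}-v)$ times the $i$-th term of \eqref{eq:Lagrange}.
The residues sum to zero and $1-t^m=v^m(v^{-1}-v)[m]$, so \eqref{eq:Lagrange} follows.
The case $v=1$ follows by continuity.
\qed

\end{document}
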